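\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[text={6.5in,9in},centering]{geometry}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title[Stability and instability of fronts]{Stability and instability of fronts in the diffusive Rosenzweig--MacArthur model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fronts by which a predator invades its prey in a diffusive Rosenzweig--MacArthur model. Ghazaryan, Lafortune, Latushkin and Manukian proved that they are stable under three restrictions: the speed is not minimal, the diffusivity $\epsilon$ of the prey is small, and the time scale $\delta$ of the prey is small. We remove the first two restrictions and show that the third cannot be removed. For all values of the parameters there is at most one front of a given speed, and it has no real unstable eigenvalue. It is monotone exactly when $\delta$ does not exceed an explicit threshold, and every monotone front is spectrally stable. This holds for every $\epsilon\ge0$ and includes the minimal speed, where the stability is marginal. In contrast, we construct fronts, also of minimal speed, that have a pair of complex unstable eigenvalues although the state behind them is stable. The proofs use a matrix Riccati equation, a weighted energy estimate, and an Evans function calculation in a limit where the front solves a relay equation with infinitely many switches.
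\end{abstract}

\maketitle

\section{Rosenzweig--MacArthur model}

The predator-prey model of Rosenzweig and MacArthur \cite{RM} combines logistic growth of the prey with a predation rate that saturates when the prey is abundant. We work with the diffusive version used in \cite{CGM,GLLM},
\begin{equation}\label{pde}
u_t=\epsilon u_{zz}+\frac1\delta\Big(u(1-u)-\frac{uw}{1+u}\Big),\qquad
w_t=w_{zz}+\frac{w(u-\alpha)}{\eta+u}.
\end{equation}
The unknowns $u$ and $w$ are the densities of the prey and of the predator. Throughout the paper,
\[
0<\alpha<1,\qquad \eta>0,\qquad \delta>0,\qquad \epsilon\ge0,\qquad
c\ge c_*:=2\sqrt{\frac{1-\alpha}{1+\eta}}.
\]
A \emph{front} of speed $c$ is a solution with positive components that depends only on $\zeta=z-ct$, tends to $A=(\alpha,1-\alpha^2)$ as $\zeta\to-\infty$, and tends to $B=(1,0)$ as $\zeta\to+\infty$.

Traveling waves in such systems were constructed by Dunbar \cite{Dunbar} and later, among others, in \cite{HLR,ADP}. Their uniqueness for large speeds was studied in \cite{DLM}. Cai, Ghazaryan and Manukian \cite{CGM} obtained fronts of \eqref{pde} as singular perturbations of Fisher--KPP fronts.

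Stability is harder, since the system has no comparison principle. The work closest to ours is that of Ghazaryan, Lafortune, Latushkin and Manukian \cite[Theorem 4.1]{GLLM}. They prove spectral and asymptotic stability in an exponentially weighted space when
\begin{equation}\label{old}
c>c_*,\qquad 0<\delta<\delta_0(\alpha,\eta,c),\qquad 0<\epsilon<\epsilon_0(\alpha,\eta,c,\delta),
\end{equation}
with thresholds that are not explicit. Their Evans function computations found no instability at any of the parameter values tested. Guo and Shimojo \cite{GS1,GS2} proved convergence to predator-prey waves by a relative entropy method. That method needs equal diffusivities and a speed that is large compared with the growth rates of all the species.

This leaves the question whether every front of \eqref{pde} is stable. We prove stability for all $c\ge c_*$ and all $\epsilon\ge0$ whenever the front is monotone, and we determine exactly when it is monotone. A sufficient condition is
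\begin{equation}\label{simple}
\delta\max\{1,\epsilon\}\le\frac{\alpha^3(\eta+\alpha)}{(1+\alpha)(1-\alpha^2)}.
\end{equation}
We then answer the question in the negative by constructing unstable fronts. We do not locate the boundary between stability and instability. Our unstable fronts have small $\alpha$ and $\eta$, so the stability of the nonmonotone fronts with $\eta=1$, for example, remains open.

Section \ref{S:ex} treats the existence of fronts, and Section \ref{S:lin} sets up the linearization. The main results are stated in Section \ref{S:res}, and the essential spectrum is described in Section \ref{S:ess}. In Section \ref{S:real} a single lemma gives both the uniqueness of fronts and the absence of real unstable eigenvalues. Stability is proved in Section \ref{S:mon} and instability in Section \ref{S:unst}.

\section{The existence and uniqueness of fronts}\label{S:ex}

We use the notation
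\begin{gather*}
r=\frac1\delta,\qquad h(u)=\frac u{1+u},\qquad f(u,w)=h(u)(1-u^2-w),\qquad G(u)=\frac{u-\alpha}{\eta+u},\\
G_1=G(1),\qquad w_*=1-\alpha^2,\qquad d_*=2r\alpha h(\alpha),\qquad \gamma_*=\frac{1-\alpha^2}{2\alpha(\eta+\alpha)}.
\end{gather*}
Let $\nu\le\nu_+$ be the roots of $\mu^2-c\mu+G_1=0$, so that $0<\nu\le c/2\le\nu_+<c$. In all proofs the independent variable is $s=-\zeta$, and a prime denotes $d/ds$. A front then solves
\begin{equation}\label{tw}
-\epsilon u''+cu'=rf(u,w),\qquad -w''+cw'=G(u)w,
\end{equation}
and runs from $B$ at $s=-\infty$ to $A$ at $s=+\infty$. It is \emph{monotone} if $u'\le0\le w'$. Put
\begin{equation}\label{dm}
\delta_m=\frac{2\alpha^2}{1+\alpha}\,\max_{\mu>0}\frac{\mu^2+c\mu-\gamma_*}{(\mu^2+c\mu)(\epsilon\mu^2+c\mu)}.
\end{equation}
The choice $\mu^2+c\mu=2\gamma_*$ shows that \eqref{simple} implies $\delta\le\delta_m$.

\begin{Theorem}\label{T:ex}
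\begin{enumerate}
\item[(i)] Up to translation, there is at most one front of speed $c$.
\item[(ii)] If $\delta\le\delta_m$, the front exists and is monotone. If $\delta>\delta_m$, then $w-w_*$ changes sign infinitely often along any front.
\item[(iii)] If $\epsilon=0$, the front exists for every $\delta>0$.
\end{enumerate}
\end{Theorem}

Part (i) is proved in Section \ref{S:real}. Part (iii) follows Dunbar's method \cite{Dunbar} and is included because Section \ref{S:unst} needs it.

We shall use the following standard fact of asymptotic integration \cite{CL}. If the coefficients of a linear first order system converge exponentially, then every nonzero solution equals a nonzero solution of the limiting system, up to an exponentially small relative error.

The linearization of \eqref{pde} at $A$ has a solution proportional to $e^{\lambda t+\mu s}$ exactly when
\[
\Delta(\lambda,\mu):=(\lambda+c\mu-\epsilon\mu^2+d_*)(\lambda+c\mu-\mu^2)+d_*\gamma_*=0.
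\]
Both components of such a solution are nonzero.

\begin{Lemma}\label{L:basic}
\begin{enumerate}
\item[(a)] If $\Re\lambda\ge0$, then $\Delta(\lambda,\cdot)$ has no root on the imaginary axis and exactly two roots with negative real part.
\item[(b)] A front converges exponentially at both ends, together with its derivatives. It satisfies $u<1$ and $w'<\nu w$.
\item[(c)] As $s\to-\infty$, we have $e^{-\nu s}w\to C$ if $c>c_*$, and $e^{-\nu s}w=C|s|+O(1)$ if $c=c_*$. In both cases $C>0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For real $k$, the expression $\Delta(\lambda,ik)$ is a quadratic in $\lambda+ick$ with positive coefficients, so it vanishes only if $\Re\lambda<0$. The roots are then counted by letting $\lambda\to+\infty$. This proves (a) and shows that $A$ is a hyperbolic equilibrium of \eqref{tw}. So is $B$, where the exponents are $\nu$, $\nu_+$ and the roots of $\epsilon\mu^2-c\mu-r$. Hence the convergence is exponential.

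The first equation in \eqref{tw} excludes a maximum of $u$ with $u\ge1$. Thus $u<1$, and
\[
m:=G_1-G(u)>0.
\]
The function $v=e^{-\nu s}w$ decays at $+\infty$, together with its derivative, and therefore
\begin{equation}\label{v}
v''-(\nu_+-\nu)v'=mv,\qquad v'(s)=-\int_s^\infty e^{(\nu_+-\nu)(s-\tau)}m(\tau)v(\tau)\,d\tau<0.
\end{equation}
This completes (b). By asymptotic integration, $v$ is bounded at $-\infty$ if $c>c_*$ and is $O(|s|)$ if $c=c_*$. Now (c) follows from \eqref{v}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ex}(ii)]
Since $\Delta(0,0)>0$, definition \eqref{dm} says that $\Delta(0,-\mu)=0$ has a root $\mu>0$ if and only if $\delta\le\delta_m$. If $\delta>\delta_m$, the two stable exponents at $A$ are not real, so $w-w_*$ oscillates.

Let $\delta\le\delta_m$ and fix such a root $\mu$. We use a monotone integral operator of the kind introduced for scalar delayed and nonlocal equations in \cite{GT,FZ}. In terms of $V=u-\alpha$ and $Z=w_*-w$, system \eqref{tw} reads
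\begin{align*}
(-\epsilon\partial^2+c\partial+K)V&=F_1(V,Z):=KV+rh(u)\big(Z-V(V+2\alpha)\big),\\
(\nu-\partial)(\nu_+-\partial)Z&=F_2(V,Z):=G_1Z+(w_*-Z)G(u).
\end{align*}
For a large constant $K$, both $F_j$ are nondecreasing in both variables on the box $0\le(V,Z)\le\mathbf b:=(1-\alpha,w_*)$. The two operators on the left are inverted by convolution with nonnegative integrable kernels. The system thus becomes $\Phi=\cQ\Phi$ for $\Phi=(V,Z)$. The map $\cQ$ preserves order, commutes with translations, fixes $0$ and $\mathbf b$, and has equicontinuous range.

Put $M=(\mu^2+c\mu)/(2\alpha\gamma_*)$. The equation for $\mu$ says that
\[
rh(\alpha)(2\alpha M-1)=M(\epsilon\mu^2+c\mu)>0.
\]
For $\tau\ge0$ let $\Psi(\tau)=(\min\{M\tau,1-\alpha\},\min\{\tau,w_*\})$. We claim that
\[
F_1(\Psi(\tau))\le(K-c\mu-\epsilon\mu^2)M\tau,\qquad F_2(\Psi(\tau))\le(\mu^2+c\mu+G_1)\tau.
\]
The second inequality follows from $G(u)\le V/(\eta+\alpha)$. For $M\tau\le1-\alpha$, the first follows from $F_1\le KM\tau-rh(u)(2\alpha M-1)\tau$ and $h(u)\ge h(\alpha)$. For larger $\tau$ its left side has slope at most $r/2$, so it persists if $K$ is large. Consequently $\bar\Phi(s)=\Psi(e^{-\mu s})$ satisfies $\cQ\bar\Phi\le\bar\Phi$.

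We finish as in \cite{LWL}. Let $\chi$ be continuous and nonincreasing, equal to $1$ for $s\le-1$ and to $0$ for $s\ge0$. For large $n$, the iterates of $\bar\Phi$ under $\Phi\mapsto\max\{\cQ\Phi,\chi\mathbf b/n\}$ decrease to a continuous nonincreasing fixed point $\Phi_n$ with $\Phi_n(+\infty)=0$. Its limit $(V,Z)$ at $-\infty$ satisfies $V>0$ and $G_1Z\ge F_2(V,Z)$, so $Z=w_*$ there.

Translate $\Phi_n$ so that its second component equals $w_*/2$ at $s=0$. Since $\Phi_n-\cQ\Phi_n\to0$ uniformly, a subsequence converges locally uniformly to a nonincreasing fixed point of $\cQ$. Its limits are equilibria in the box, hence $\mathbf b$ and $0$. Finally $w>0$, because $w$ is a nonnegative nontrivial solution of a linear second order equation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ex}(iii)]
Let $\epsilon=0$ and $y=w'/w$, so that $y'=-y^2+cy-G(u)$. Define $\nu_0>0$ by $\nu_0^2+c\nu_0=\alpha/\eta$. While $w>0$, the inequalities $0<u<1$ are preserved, and we have $y'>0$ at $y=\nu$ and $y'<0$ at $y=-\nu_0$. By connectedness, some solution starting from $(u,w)=(1-1/n,1/n)$ stays in the strip $-\nu_0\le y\le\nu$ for all later $s$.

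Fix a small $\varrho>0$. Translate this solution so that $\max\{1-u,w\}$ first reaches $\varrho$ at $s=0$, and let $n\to\infty$. As $B$ is an equilibrium, a subsequence converges to an entire solution. It satisfies $0<u\le1$, $w\ge0$, $-\nu_0w\le w'\le\nu w$, and $\max\{1-u,w\}\le\varrho$ for $s\le0$, with equality at $s=0$. The logistic equation has no such solution, so $w>0$.

For $s\le0$ we have $G(u)\ge G(1-\varrho)>0$. Hence there is $\varrho'>0$ such that $y'\le-\varrho'$ whenever $y\le\varrho'$ and $s\le0$. Since $y\ge-\nu_0$, this forces $y>\varrho'$ near $-\infty$. So $w\to0$, and then $u\to1$, as $s\to-\infty$.

For the other end, consider
\[
\mathcal V=c\delta\int_\alpha^u\frac{G(v)}{h(v)}\,dv+c(w-w_*\ln w)-(w-w_*)y,\qquad
\mathcal V'=-G(u)(u^2-\alpha^2)-w_*y^2\le0.
\]
Since $\nu<c$, the sublevel sets of $\mathcal V$ in $\{0<u\le1,\ w>0,\ -\nu_0\le y\le\nu\}$ are compact. LaSalle's principle gives convergence to $A$.
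\end{proof}

\section{Linearization about the front}\label{S:lin}

From now on $(u,w)$ denotes a front. The eigenvalue problem for the linearized operator $L$ is
\begin{equation}\label{ev}
\lambda U=\epsilon U''-cU'+rf_uU-rhW,\qquad \lambda W=W''-cW'+wG_uU+GW,
\end{equation}
with coefficients evaluated along the front. We write $L^2_\sigma$ for the space of functions whose product with $1+e^{\sigma\zeta}$ lies in $L^2(\R)$. The norm of $C^1_\sigma$ is defined in the same way.

We call $\lambda$ a \emph{weighted eigenvalue} if \eqref{ev} has a nonzero solution for which $(1+e^{\sigma\zeta})(U,W)$ is bounded, with some $\sigma>\nu$ if $c>c_*$, and with $\sigma=\nu$ if $c=c_*$. At the minimal speed this notion includes a resonance at $\lambda=0$.

The coefficient $f_u$ need not have a sign. A change of variable repairs this. Let
\[
\phi(u)=\int_u^1\frac{dv}{h(v)}=1-u-\ln u.
\]
In terms of $\varphi=\phi(u(s))$, the first equation in \eqref{tw} is
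\begin{equation}\label{phi}
-\epsilon\varphi''+c\varphi'+\epsilon h_u(u)\varphi'^2+r(1-u^2)=rw.
\end{equation}
Accordingly, $p=-U/h(u)$ turns \eqref{ev} into
\begin{equation}\label{pW}
W''-cW'+(G_1-m-\lambda)W=bp,\qquad -\epsilon p''+\beta p'+(\lambda+d)p=rW,
\end{equation}
where $b=wG_uh>0$, $\beta=c+2\epsilon h_u\varphi'$, and $d=2ruh-\epsilon hh_{uu}\varphi'^2\ge2ruh$.

\section{Formulation of the stability results}\label{S:res}

For $c>c_*$, we call $\sigma$ \emph{admissible} if $\nu<\sigma<\nu_+$ and $\epsilon\sigma^2-c\sigma<r$. When $\epsilon\le1$, the second condition follows from the first.

\begin{Theorem}\label{T:st}
Let $\epsilon\ge0$, $c\ge c_*$ and $\delta\le\delta_m$.
\begin{enumerate}
\item[(i)] The front has no weighted eigenvalue with $\Re\lambda\ge0$.
\item[(ii)] If $c>c_*$, admissible $\sigma$ exist, and for each of them $L$ has no spectrum with $\Re\lambda\ge0$ in $L^2_\sigma$. If also $\epsilon>0$, the front is exponentially asymptotically stable in $C^1_\sigma$.
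\item[(iii)] If $c=c_*$ and $\epsilon>0$, the front is selected by steep initial data in the following sense. For every $\varrho>0$ there is a set of initial data, open in the weighted supremum norm of \cite[Theorem 1]{Avery} and containing data equal to $B$ for all large $z$, with this property: for all large $t$, each corresponding solution is uniformly within $\varrho$ of the front profile translated to the position $c_*t-\frac3{c_*}\ln t+z_\infty$. The constant $z_\infty$ depends on the data.
\end{enumerate}
\end{Theorem}

By uniqueness, the fronts of \cite{CGM} are those of Theorem \ref{T:ex}. Thus \eqref{old} may be taken with $\epsilon_0=1$ and with $\delta_0$ equal to the right side of \eqref{simple}. The same quantity occurs in \cite[Section 5]{GLLM}, in the description of the essential spectrum. For instance, $\delta=0.1$ is covered for all $\alpha\ge0.4$, $\eta\ge2$, $\epsilon\le1$ and $c\ge c_*$.

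The next theorem shows that some restriction on $\delta$ is necessary.

\begin{Theorem}\label{T:un}
There is $a_0$ such that for every $a\ge a_0$ and $c_1\ge2$ the following holds for all sufficiently large $N$. Let
\begin{equation}\label{par}
\alpha=e^{-N},\qquad \eta=\frac\alpha a,\qquad c_*\le c\le c_1,\qquad \delta=\frac1{cN^4}.
\end{equation}
Then, for all sufficiently small $\epsilon\ge0$, the front exists and $L$ has a pair of nonreal eigenvalues with positive real part. The eigenfunctions belong to $L^2_\sigma$ for every $0\le\sigma\le\nu_+$.
\end{Theorem}

In particular, $\delta_0$ in \eqref{old} cannot be chosen independently of $\alpha$ and $\eta$. The oscillatory character of the instability is forced by the following result.

\begin{Proposition}\label{P:real}
No front has a weighted eigenvalue in $[0,\infty)$.
\end{Proposition}

\section{Essential spectrum}\label{S:ess}

By Lemma \ref{L:basic}(a), the state $A$ is spectrally stable for all parameters. In $L^2_\sigma$, the state $B$ contributes the curves
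\begin{equation}\label{curves}
\lambda=\mu^2-c\mu+G_1,\qquad \lambda=\epsilon\mu^2-c\mu-r,\qquad \Re\mu=\sigma.
\end{equation}
For admissible $\sigma$ they lie in the open left half-plane. The number of exponents at $B$ with $\Re\mu<\sigma$ is then constant for $\Re\lambda\ge0$, and the limit $\lambda\to+\infty$ shows that it is two. This matches the count at $A$. Hence, for $\Re\lambda\ge0$, the operator $L-\lambda$ is Fredholm of index zero, both in $L^2_\sigma$ and in the corresponding weighted space of bounded uniformly continuous functions \cite{Henry,Sandstede}. It is therefore invertible unless $\lambda$ is a weighted eigenvalue.

The next lemma shows that, for a monotone front with $c>c_*$, every $\sigma$ slightly larger than $\nu$ is admissible.

\begin{Lemma}\label{L:eps}
If $\delta\le\delta_m$, then $\epsilon\nu^2<d_*<r$.
\end{Lemma}

\begin{proof}
The second inequality is $2\alpha^2<1+\alpha$. Suppose that $\epsilon\nu^2\ge d_*$, and write a positive root of $\Delta(0,-\mu)=0$ as $\mu=\tau\nu$. Then
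\[
\gamma_*=\Big(1-\frac{c\mu+\epsilon\mu^2}{d_*}\Big)(\mu^2+c\mu)<(1-\tau^2)(\tau^2\nu^2+c\tau\nu).
\]
So $\tau<1$. Using $\nu\le c/2\le\nu_+$, we obtain
\[
\gamma_*<\frac{c\nu}2\,\tau(1-\tau^2)(\tau+2)=\frac{c\nu}2\big(1-(\tau^2+\tau-1)^2\big)\le\nu\nu_+=G_1.
\]
But $\gamma_*>G_1$, because $1+\alpha>2\alpha$ and $\eta+\alpha<\eta+1$.
\end{proof}

\section{Real eigenvalues and uniqueness}\label{S:real}

For real $\lambda\ge0$, system \eqref{pW} has the sign structure of a negative cyclic feedback system, as studied in \cite{MS}. We express this structure through a Riccati equation.

\begin{Lemma}\label{L:sign}
Consider any system of the form \eqref{pW} with $\lambda\ge0$ and continuous real coefficients such that $m,b\ge0$, $\inf d>0$, and $\beta=c$ if $\epsilon=0$. Assume that $(m,b,\beta,d)$ converges exponentially to $(G_1,d_*\gamma_*/r,c,d_*)$ at $+\infty$ and to $(0,0,c,r)$ at $-\infty$, and that $b=O(|s|e^{\nu s})$ at $-\infty$.

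Let $(W,p)$ be a bounded real solution. Suppose that, as $s\to-\infty$, the function $p$ decays exponentially, while $W=o(e^{\nu s})$ if $c>c_*$ and $W=O(e^{\nu s})$ if $c=c_*$. Then $W=p=0$.
\end{Lemma}

\begin{proof}
Put $X_1=e^{-\nu s}W$ and $X_2=e^{-\gamma s}p$. Choose $\gamma\in(0,\nu)$ so small that $X_2\to0$ at $-\infty$ and $\inf(d+\beta\gamma-\epsilon\gamma^2)>0$. Then
\begin{equation}\label{X}
\begin{aligned}
X_1''&=(\nu_+-\nu)X_1'+(\lambda+m)X_1+be^{(\gamma-\nu)s}X_2,\\
\epsilon X_2''&=(\beta-2\epsilon\gamma)X_2'+(\lambda+d+\beta\gamma-\epsilon\gamma^2)X_2-re^{(\nu-\gamma)s}X_1.
\end{aligned}
\end{equation}
Both coupling coefficients decay exponentially at $-\infty$. Let $\sigma_1\ge0$ be the larger root of $\sigma^2=(\nu_+-\nu)\sigma+\lambda$. The other root is nonpositive. We have
\begin{equation}\label{left}
X_1'-\sigma_1X_1\to0\quad\text{as }s\to-\infty.
\end{equation}
If $c>c_*$, this holds because $X_1\to0$, and hence $X_1'\to0$. If $c=c_*$, it holds because $X_1$ is bounded and $X_1''-\lambda X_1$ decays exponentially.

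\emph{The case $\epsilon>0$.} Write \eqref{X} as $X''=\cB X'+\cC X$. The matrix $\cB$ is diagonal, and $\cC_{11},\cC_{22},\cC_{12}\ge0\ge\cC_{21}$. The limits $\cB^-,\cC^-$ at $-\infty$ are diagonal. Let $\sigma_2$ be the positive root of $\sigma^2=\cB^-_{22}\sigma+\cC^-_{22}$, and let $S_0=\operatorname{diag}(\sigma_1,\sigma_2)$. Then $S_0\ge0\ge\cB^--S_0$. Consider the equation
\[
S'=-S^2+\cB S+\cC.
\]
The linearization of the limiting equation at $S_0$ is $\Sigma\mapsto(\cB^--S_0)\Sigma-\Sigma S_0$, which generates a bounded semigroup. Variation of constants from $-\infty$ and the contraction principle therefore give a solution $S$ on a left half-line that tends to $S_0$ exponentially. Its entries satisfy
\[
S_{ij}'=(\cB_{ii}-\tr S)S_{ij}+\cC_{ij}\quad(i\ne j),\qquad
S_{ii}'=(\cB_{ii}-S_{ii})S_{ii}+\cC_{ii}-S_{12}S_{21}.
\]
The coefficients in parentheses converge exponentially to nonpositive limits. Integrating from $-\infty$, we find first $S_{12}\ge0\ge S_{21}$, and then $S_{11},S_{22}\ge0$, as long as $S$ exists. Now $S=\Phi'\Phi^{-1}$ for a matrix solution $\Phi$ of \eqref{X}, and $(\det\Phi)'=\tr S\,\det\Phi$. Thus $|\det\Phi|$ cannot decrease, and $S$ exists on all of $\R$.

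The vector $Y=X'-SX$ solves $Y'=(\cB-S)Y$, so $|Y(s)|\le C|Y(\tau)|$ for $\tau\le s\le0$. By \eqref{left} and $X_2,X_2'\to0$, it tends to zero at $-\infty$. Hence $X'=SX$, and
\[
X_1X_1'\ge S_{12}X_1X_2,\qquad X_2X_2'\ge S_{21}X_1X_2.
\]
At every point one of the right sides is nonnegative. It follows that $WW'$ and $pp'$ are never negative simultaneously.

Suppose the solution is not zero. By Lemma \ref{L:basic}(a), its leading term at $+\infty$ is $\Re(s^je^{\mu s}\mathbf v)$, where $\Re\mu<0$, both entries of $\mathbf v$ are nonzero, and $j=0$ unless $\mu$ is a real double root. If $\mu$ is real, then $WW'$ and $pp'$ are both eventually negative. If not, each of them is a positive multiple of
\[
\Re\mu+|\mu|\cos(2s\Im\mu+\mathrm{const})+o(1).
\]
Each is then negative on more than half of every late period, so they are negative at a common point. This is a contradiction.

\emph{The case $\epsilon=0$.} Integrate from $-\infty$ the first order equations for $X_2$ and for $X_1'-\sigma_1X_1$, using \eqref{left}. This gives $X_1'=\sigma_1X_1+\mathcal KX_1$, where $\mathcal K$ is a Volterra operator with nonnegative kernel and, for some $\gamma'>0$,
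\[
|\mathcal KX_1(s)|\le Ce^{\gamma's}\sup_{\tau\le s}|X_1(\tau)|\qquad(s\le0).
\]
Finitely many applications of this bound give $X_1=O(e^{\sigma_1s})$ at $-\infty$. Therefore
\[
e^{-\sigma_1s}X_1(s)=C_0+\int_{-\infty}^se^{-\sigma_1\tau}\mathcal KX_1(\tau)\,d\tau
\]
for a constant $C_0$. Successive approximation shows that $X=0$ if $C_0=0$, and that $|X_1|\ge|C_0|e^{\sigma_1s}$ in general. Since $W$ is bounded, $C_0=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:real}]
Apply Lemma \ref{L:sign} to the real and imaginary parts of $(W,-U/h)$. Its hypotheses hold by Lemma \ref{L:basic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ex}(i)]
Translate two fronts $(u_j,w_j)$ so that their constants $C$ in Lemma \ref{L:basic}(c) agree. Put $\varphi_j=\phi(u_j)$, $W=w_1-w_2$ and $p=\varphi_1-\varphi_2$. By \eqref{tw} and \eqref{phi}, the pair $(W,p)$ solves \eqref{pW} with $\lambda=0$, $m=G_1-G(u_1)$, $\beta=c+\epsilon h_u(u_1)(\varphi_1'+\varphi_2')$, and
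\[
b=-w_2\frac{G(u_1)-G(u_2)}{\phi(u_1)-\phi(u_2)},\qquad
d=\frac{\epsilon\varphi_2'^2\big(h_u(u_1)-h_u(u_2)\big)-r(u_1^2-u_2^2)}{\phi(u_1)-\phi(u_2)}.
\]
The quotients are extended by continuity where $u_1=u_2$. The functions $\phi$, $h_u$, $-G$ and $-u^2$ have negative derivatives, and $\inf u_j>0$. Hence $b>0$ and $\inf d>0$. The remaining hypotheses of Lemma \ref{L:sign} follow from Lemma \ref{L:basic}, so the two fronts coincide.
\end{proof}

\section{Point spectrum of monotone fronts}\label{S:mon}

We use an energy whose weights cancel the coupling terms in \eqref{ev}. The same cancellation underlies the relative entropy of \cite{GS1}. To treat unequal diffusivities and a fast prey, we combine it with a Hardy inequality and with two bounds on the slope of the front.

\begin{Lemma}\label{L:slope}
Along a monotone front, $q=-u'/u$ satisfies $0\le cq\le ruh(u)$ and $\epsilon q^2\le\frac23ruh(u)$.
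\end{Lemma}

\begin{proof}
Since $w<1$, we have $\epsilon u''-cu'\le ru^2h(u)$, and the right side is nonincreasing in $s$. For $\epsilon=0$ this is the claim. For $\epsilon>0$,
\[
-u'(s)=\frac1\epsilon\int_s^\infty e^{-c(\tau-s)/\epsilon}(\epsilon u''-cu')(\tau)\,d\tau\le\frac rc\,u(s)^2h(u(s)).
\]
Also $\epsilon u''\le ru^2h(u)$. Multiplying by $-u'$ and integrating over $(s,\infty)$ gives
\[
\frac\epsilon2u'^2\le r\int_\alpha^uv^2h(v)\,dv\le\frac r3u^3h(u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:st}(i)]
The front is monotone by Theorem \ref{T:ex}. Let $(U,W)$ belong to a weighted eigenvalue with $\Re\lambda\ge0$. Set $\tau=1/(1+u)\in(0,1)$ and
\[
\tilde U=e^{-\nu s}\Big(\frac{wG_u}{rh}\Big)^{1/2}U,\qquad \tilde W=e^{-\nu s}W,\qquad
\vartheta=\nu-\frac{w'}{2w}-q\Big(\frac\tau2+\frac u{\eta+u}\Big).
\]
Here $-\vartheta$ is the logarithmic derivative of the factor that multiplies $U$. System \eqref{ev} becomes
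\begin{align*}
\lambda\tilde U&=\epsilon(\partial+\vartheta)^2\tilde U-c(\partial+\vartheta)\tilde U+rf_u\tilde U-(rhwG_u)^{1/2}\tilde W,\\
\lambda\tilde W&=\tilde W''-(\nu_+-\nu)\tilde W'-m\tilde W+(rhwG_u)^{1/2}\tilde U.
\end{align*}
The functions $\tilde U,\tilde W$ and their derivatives decay exponentially at both ends, except possibly $\tilde W$ at $-\infty$ when $c=c_*$. In that case $\tilde W$ is bounded and $\tilde W''-\lambda\tilde W$ decays exponentially. So $\tilde W'$ decays exponentially, and so does $\tilde W$ unless $\lambda=0$.

Multiply the two equations by the complex conjugates of $\tilde U$ and $\tilde W$, add, integrate, and take real parts. The boundary terms vanish and the coupling terms cancel. Since $\Re\lambda\ge0$, we get
\begin{equation}\label{energy}
\int_\R\Big(\epsilon|\tilde U'|^2+(c\vartheta-\epsilon\vartheta^2-rf_u)|\tilde U|^2+|\tilde W'|^2+m|\tilde W|^2\Big)ds\le0.
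\end{equation}

Let $H(s)=h(u(s))$, so that $H'/H=-\tau q$. By the concavity of $h$,
\[
-\epsilon H''+cH'=rh_uf-\epsilon h_{uu}u'^2\ge r(f_u+2uh)H.
\]
Moreover, $\int(|\tilde U'|^2+H^{-1}H''|\tilde U|^2)=\int H^2|(\tilde U/H)'|^2\ge0$. Therefore \eqref{energy} implies
\[
\int_\R\big(Q|\tilde U|^2+m|\tilde W|^2\big)ds\le0,\qquad Q=2ruh+c(\vartheta+\tau q)-\epsilon\vartheta^2.
\]
It remains to show that $Q>0$. From $0\le w'/w<\nu$ we obtain $-(1+\tau/2)q\le\vartheta\le\nu$. Where $\vartheta\ge0$, the inequality $u\ge\alpha$ and Lemma \ref{L:eps} give $Q\ge d_*-\epsilon\nu^2>0$. Where $\vartheta<0$, Lemma \ref{L:slope} gives
\[
Q\ge ruh\Big[2-\Big(1-\frac\tau2\Big)-\frac23\Big(1+\frac\tau2\Big)^2\Big]=ruh\,\frac{(1-\tau)(2+\tau)}6>0.
\]
Hence $U=W=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:st}(ii) and (iii)]
The spectral statement in (ii) follows from (i) and Section \ref{S:ess}. If $\epsilon>0$, then $L$ is sectorial in the weighted space of bounded uniformly continuous functions, so its spectrum lies at a positive distance from the imaginary axis. The nonlinearity is smooth in that space because the weight is at least one. The principle of linearized stability \cite[Theorem 5.1.1]{Henry} gives exponential decay of small perturbations, and parabolic smoothing gives it in $C^1_\sigma$; see also \cite{Sattinger}.

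For (iii) we use Avery's theorem \cite[Theorem 1]{Avery}. For a reaction-diffusion system with positive diffusivities, it yields the stated conclusion, with the shift $-\frac3{2\nu}\ln t$ and $\nu=c_*/2$, under four hypotheses. We state and check them in turn.

(1) \emph{The dispersion relation at $B$ has a double root at $(\lambda,\mu)=(0,\nu)$, where the coefficients of $\lambda$ and $(\mu-\nu)^2$ have opposite signs. It has no other root with $\Re\lambda\ge0$ and $\Re\mu=\nu$.} Our relation is $((\mu-\nu)^2-\lambda)(\epsilon\mu^2-c\mu-r-\lambda)=0$. By Lemma \ref{L:eps}, the second factor has negative real part on the set in question, so this holds.

(2) \emph{The front approaches $B$ like a nonzero multiple of $\zeta e^{-\nu\zeta}$ plus a multiple of $e^{-\nu\zeta}$, up to an exponentially smaller error.} This follows from Lemma \ref{L:basic}(c), since the positive root of $\epsilon\mu^2-c\mu-r$ exceeds $\nu$ by Lemma \ref{L:eps}.

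(3) \emph{The spectrum of the state $A$ lies in the open left half-plane.} This is Lemma \ref{L:basic}(a).

(4) \emph{With the weight $1+e^{\nu\zeta}$, there is no eigenvalue with $\Re\lambda\ge0$ and no bounded solution at $\lambda=0$.} This is (i).
\end{proof}

\section{Unstable discrete spectrum}\label{S:unst}

\subsection{Goals and strategy}

We now prove Theorem \ref{T:un}. The mechanism is a delayed feedback. In the regime \eqref{par} the prey collapses across a thin layer. A perturbation of the prey is transported through this layer in a finite time, whereas the predator diffuses back across it almost instantly. Behind the layer, $G(u)$ switches infinitely often between $1$ and $-a$, as in Fuller's chattering phenomenon \cite{ZB}. We show that at some frequencies the first two switches return a signal with gain larger than one.

Until Section \ref{SS:eps} we take $\epsilon=0$, so the front exists by Theorem \ref{T:ex}(iii). Fix $a\ge2$, and consider any sequence $N\to\infty$ with speeds $c\in[c_*,c_1]$. It suffices to find $a_0$ such that, for $a\ge a_0$, every such sequence has a subsequence along which the eigenvalues exist. Limits and $o(1)$ terms refer to $N\to\infty$ unless stated otherwise, and constants may depend on $a$ and $c_1$.

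\subsection{The limiting front}

Let $\xi=Ns$, let a dot denote $d/d\xi$, and put
\[
x_1=\frac{\phi(u)-\phi(\alpha)}N,\qquad x_2=N^2(w-w_*),\qquad x_3=Nw'.
\]
Then $x_1>-1-1/N$, $u=\alpha e^{-Nx_1+\alpha-u}$, $-a<G(u)<1$, and
\begin{equation}\label{x}
\dot x_1=x_2+N^2(u^2-\alpha^2),\qquad \dot x_2=x_3,\qquad \dot x_3=\frac cNx_3-G(u)\Big(w_*+\frac{x_2}{N^2}\Big).
\end{equation}
Differentiating the first equation gives
\begin{equation}\label{D}
\ddot x_1=x_3-D\dot x_1,\qquad D:=2N^3uh(u)>0.
\end{equation}
Since $-G(u)w$ is a positive multiple of $x_1$, we may view \eqref{x} as an irreducible cooperative linear system for $x=(x_1,x_2,x_3)$. If the front met one of the closed octants $\pm[0,\infty)^3$, it would enter its interior and stay there. Then $|x_2|$ would increase, which contradicts convergence to $A$. Therefore
\begin{equation}\label{oct}
x(\xi)\notin\pm[0,\infty)^3\quad\text{for all }\xi.
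\end{equation}
For large $N$, formula \eqref{dm} gives $\delta_m\le2\alpha^2<\delta$. So $x_2$ has a first zero, which we place at $\xi=0$.

\begin{Lemma}\label{L:lim}
Along a subsequence, $x$ converges locally uniformly to a function $X=(X_1,X_2,X_3)$ with the following properties.
\begin{enumerate}
\item[(a)] On $\xi\le0$ we have $\dot x_1>0$, and $x_1\to-1$ uniformly. Moreover, $X_2<0$ for $\xi<0$, while $X_1>-1$ and $\dot X_1=X_2$ for $\xi>0$.
\item[(b)] There is $\xi_\infty<\infty$ such that $x\to0$ uniformly on $[\xi_\infty,\infty)$. The zeros of $X_1$ below $\xi_\infty$ are simple and form a sequence $1<\xi_1<\xi_2<\cdots$ tending to $\xi_\infty$.
\item[(c)] Put $\tau_n=\xi_{n+1}-\xi_n$, $\ell=\tau_1$ and $k_n=(1+a)/|X_2(\xi_n)|$. Then $k_n\to\infty$ as $n\to\infty$. As $a\to\infty$, uniformly over all possible limits $X$,
\begin{gather*}
\ell\to0,\qquad \frac{\tau_2}\ell\to\infty,\qquad \frac{\tau_3}\ell\to0,\qquad \frac{\tau_4}\ell\to\frac13,\qquad \frac{\xi_\infty-\xi_5}\ell\to0,\\
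k_n\tau_n^2\to3\quad\text{and}\quad k_{n+1}\tau_n^2\to6\qquad\text{for }n=1,3.
\end{gather*}
\end{enumerate}
\end{Lemma}

\begin{proof}
\emph{Step 1: the leading edge.} At a first zero of $x_1$ in $\xi\le0$ we would have $x_2=\dot x_1\ge0$, hence $x_1=x_2=0$, contrary to \eqref{oct}. So $x_1<0$ on $\xi\le0$. There $x_3>0$ by \eqref{oct}, and $\dot x_1>0$ by integrating \eqref{D} from $-\infty$.

Suppose that, along a subsequence, $x_1$ takes a fixed value $l\in(-1,0)$ at points $\xi^N\le0$. Where $\xi\le0$ and $x_1\ge(l-1)/2$, we have $N^2u^2=o(1)$. Since $\dot x_1>0\ge x_2$, both $\dot x_1$ and $x_2$ are $o(1)$ there. So on $[\xi^N-1,\xi^N]$ we have $x_1=l+o(1)$ and $x_2=o(1)$, while $\ddot x_2-(c/N)\dot x_2=-1+o(1)$. This is impossible. Thus $x_1\to-1$ uniformly on $\xi\le0$.

\emph{Step 2: compactness.} On $[0,1]$, the last two equations in \eqref{x} give $x_3=x_3(0)+O(1+x_3(0)/N)$. If $x_3(0)$ is large, then $x_3\ge x_3(0)/2$ and $x_2\ge x_3(0)\xi/2$ on $[0,1]$. By \eqref{oct} we then have $x_1<0$, so $\dot x_1\ge x_2$ and $0>x_1(1)\ge-2+x_3(0)/4$. Hence $x_3(0)$ is bounded.

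It follows that $x_2,x_3,\dot x_3$ are bounded on compact sets. So is $\dot x_1$, by \eqref{D}, since every unit interval in $\xi\le0$ contains a point where $0<\dot x_1\le2$. A subsequence therefore converges to a locally Lipschitz function $X$ with $X_1\ge-1$ and
\begin{equation}\label{relay}
\dot X_1\ge X_2\ \text{ with equality where }X_1>-1,\qquad \dot X_2=X_3,\qquad
\dot X_3=\begin{cases}-1,&X_1<0,\\ a,&X_1>0.\end{cases}
\end{equation}
By \eqref{oct}, $X$ avoids the two open octants $\pm(0,\infty)^3$. At a zero of $X_1$, this leaves only the possibilities $X_2=X_3=0$ and $X_2X_3<0$.

\emph{Step 3: the switches.} Let $y_0=X_3(0)\ge0$, and let $\xi_1\le\infty$ be the first zero of $X_1$. Then $X_2=y_0\xi-\xi^2/2$ for $\xi\le\xi_1$. If $\xi_1>2y_0$, then $X$ enters the negative octant. So $0<\xi_1\le2y_0$, and $X_1=-1+y_0\xi^2/2-\xi^3/6$ on $[0,\xi_1]$. The condition $X_2X_3<0$ at $\xi_1$ gives $y_0<\xi_1<2y_0$, and hence $3/2<y_0^3<3$. In particular $\xi_1>1$ and $|X_3(\xi_1)|<3/2$.

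Suppose inductively that $X(\xi_n)=(-1)^{n-1}(0,g_n,-q_n)$ with $g_n>0$ and $0<q_n<3/2$. Put $j_n=a$ for odd $n$ and $j_n=1$ for even $n$. Until the next zero of $X_1$,
\begin{equation}\label{cubic}
(-1)^{n-1}X_1(\xi_n+\tau)=g_n\tau-\tfrac12q_n\tau^2+\tfrac16j_n\tau^3.
\end{equation}
For even $n$ we must check that $X_1$ does not reach $-1$. Avoidance of the negative octant forces $g_n\le q_n^2/2$, so $|X_1|\le q_n^3/6<9/16$ for $\tau\le q_n$. For $\tau>q_n$ it forces $X_2\ge0$, so the same bound persists.

The cubic \eqref{cubic} has a first positive zero $\tau_n$, since otherwise $X$ enters an octant. This zero is not triple, so $X_2X_3<0$ there, and $g_{n+1},q_{n+1}>0$. Writing $q_n=\beta_nj_n\tau_n$, we find
\begin{equation}\label{rec}
g_n=\frac{3\beta_n-1}6j_n\tau_n^2,\qquad g_{n+1}=\frac{3\beta_n-2}6j_n\tau_n^2,\qquad q_{n+1}=(1-\beta_n)j_n\tau_n.
\end{equation}
Thus $2/3<\beta_n<1$ and $q_{n+1}<q_n/2$, which continues the induction. It also shows that $\xi_n\to\xi_\infty<\infty$, that $X(\xi_\infty)=0$, and that $k_n\to\infty$.

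Computing $q_{n+1}^2/g_{n+1}$ and $q_{n+1}$ in two ways gives
\[
j_n\frac{(1-\beta_n)^2}{3\beta_n-2}=j_{n+1}\frac{\beta_{n+1}^2}{3\beta_{n+1}-1},\qquad
\frac{\tau_{n+1}}{\tau_n}=\frac{(1-\beta_n)j_n}{\beta_{n+1}j_{n+1}}.
\]
The quotient $\beta^2/(3\beta-1)$ lies in $[4/9,1/2]$ for $2/3\le\beta\le1$. So, as $a\to\infty$ and uniformly in $n$, we have $\beta_n\to2/3$ for even $n$, and then $a(1-\beta_n)^2\to4/9$ for odd $n$. Hence $\tau_{n+1}/\tau_n\sim\sqrt a$ for odd $n$, and $\tau_{n+1}/\tau_n\sim1/(3a)$ for even $n$. Also $\ell<9/(4a)$. Together with \eqref{rec}, this proves (c).

\emph{Step 4: the tail.} Suppose $x$ does not tend to zero uniformly on $[\xi_\infty,\infty)$. Then for some $\varrho\in(0,1/2)$ and along a subsequence, there is a first $\xi^N>\xi_\infty$ with $|x(\xi^N)|=\varrho$. A subsequence of $x(\xi^N+\cdot)$ converges to a solution $Y$ of \eqref{relay} that avoids the open octants. It has $|Y(0)|=\varrho$, and $|Y|\le\varrho$ on an interval $(l,0]$, where either $Y(l)=0$ or $l=-\infty$.

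Where $Y_1>-1$, the function $\mathcal E=Y_1Y_3-Y_2^2/2$ satisfies $\dot{\mathcal E}=Y_1\dot Y_3\ge|Y_1|$. If $l=-\infty$, then $Y_1$ is integrable there, so $Y_1,Y_2\to0$ at $-\infty$. In either case $\mathcal E\to0$ at $l$, and therefore $\mathcal E(0)>0$.

From then on, as long as $Y_1>-1$, the functions $Y_1$ and $Y_3$ keep a common strict sign and $|Y_3|$ increases. Eventually $Y_2$ takes this sign too. If instead $Y_1$ reaches $-1$, then $Y_2$ is negative at some earlier positive time. In both cases $Y$ enters an open octant, a contradiction.
\end{proof}

\subsection{The limiting eigenvalue problem}

With $\lambda=cN\Lambda$ and $P=p/N^3$, system \eqref{pW} becomes
\begin{equation}\label{evN}
\dot P=W-(\Lambda+D)P,\qquad \ddot W=\frac cN(\dot W+\Lambda W)-\frac G{N^2}W+kP,\qquad k:=NwG_uh>0.
\end{equation}

\begin{Lemma}\label{L:coef}
\begin{enumerate}
\item[(a)] On $\xi\le0$ we have $m,k=O(e^{-N/2})$. For every $\tau>0$, we have $D\to\infty$ uniformly on $\xi\le-\tau$, and $D,\dot D\to0$ uniformly on $\xi\ge\tau$.
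\item[(b)] On compact subsets of $[0,\xi_\infty)$, the measure $k\,d\xi$ converges weakly to the sum of the point masses $k_n$ placed at $\xi_n$.
\item[(c)] $\int_\xi^{\xi+1}k\to\infty$, uniformly for $\xi\ge\xi_\infty$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $u/\alpha=e^{-Nx_1+O(1)}$ and $G_uh=(\eta+\alpha)u/((\eta+u)^2(1+u))$. Hence $m\le Ce^{Nx_1}$, and $k$ is bounded above and below by constant multiples of $Nwe^{-N|x_1|}$. This gives the first claim.

At $\xi=-\tau$, the inequality $\dot x_1>0$ yields $D\ge N^3u^2\ge N|x_2|\to\infty$, and $D$ is decreasing on $\xi\le0$. On $\xi\ge\tau$, the function $u$ is exponentially small in $N$ and $\dot x_1$ is bounded. This proves (a).

Away from the points $\xi_n$ we have $k\to0$. Near $\xi_n$ we use the identity $k\dot x_1=-w\,\frac d{d\xi}G(u)$. There $\dot x_1\to X_2\ne0$ and $w\to1$ uniformly, while $G(u)$ changes monotonically by $1+a+o(1)$. This proves (b).

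On $[\xi_\infty,\infty)$, both $x$ and $\dot x_1$ tend to zero uniformly. By \eqref{x}, the integral of $G(u)w$ over any unit interval there tends to zero. The interval thus contains a point where $|G(u)|\le1/2$, and at this point $|x_1|\le C/N$. The bound $|x_1|\le(C+1)/N$ then holds on a subinterval whose length, multiplied by $N$, tends to infinity. This proves (c).
\end{proof}

The limit of \eqref{evN} is therefore
\begin{equation}\label{evlim}
\dot P=W-\Lambda P,\qquad \ddot W=0\ \text{ for }\xi\ne\xi_n,\qquad \dot W(\xi_n+)-\dot W(\xi_n-)=k_nP(\xi_n),
\end{equation}
with $P$ and $W$ continuous. More precisely, take a compact interval in $[0,\xi_\infty)$ whose endpoints are not among the $\xi_n$. Suppose that $\Lambda$, with $\Re\Lambda>0$, and the data at the left endpoint converge. Then $P,W$ converge uniformly to the solution of \eqref{evlim}, and $\dot W$ converges away from the $\xi_n$. Indeed, since $D\ge0$ and $\int k$ is bounded, Gronwall's inequality bounds $P,W,\dot W$. Lemma \ref{L:coef} then lets us pass to the limit in the integral equations. Near $\xi=0$, where $D$ is not small, one uses $|P(\xi)|\le|P(0)|+C\xi$. We need the statement at that endpoint only when $P(0)\to0$, and assert it only in that case.

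\begin{Lemma}\label{L:left}
Let $\Lambda$ range over a closed disk in $\Re\Lambda>0$. For large $N$, the solutions of \eqref{evN} that decay at $-\infty$ form a line, and their decay rate in the variable $s$ exceeds $\nu_+$. One of them has $W(0)=1$. It is analytic in $\Lambda$ and satisfies $(P,W,\dot W)(0)\to(0,1,0)$, uniformly in $\Lambda$.
\end{Lemma}

\begin{proof}
The exponents at $-\infty$ are $-\Lambda-N^3$ and the roots $\rho_\pm=\pm\sqrt{c\Lambda/N}+O(1/N)$ of
\[
\rho^2-\frac cN(\rho+\Lambda)+\frac{G_1}{N^2}=0.
\]
Only $\rho_+$ has positive real part, and $N\Re\rho_+\to\infty$. For the corresponding solution, $\rho=\dot W/W$ and $\chi=P/W$ satisfy
\[
\dot\rho=-(\rho-\rho_+)(\rho-\rho_-)+\frac m{N^2}+k\chi,\qquad \dot\chi=1-(\Lambda+D+\rho)\chi.
\]
They tend to $\rho_+$ and $(\Lambda+N^3+\rho_+)^{-1}$ at $-\infty$. In the region $|\rho-\rho_+|\le1/N$, $|\chi|\le1/\Re\Lambda$, we have $\Re\rho>0$ and $\Re(\rho-\rho_-)\ge N^{-1/2}/C$. By Lemma \ref{L:coef}(a), this region is forward invariant on $\xi\le0$. So $W(0)\ne0$ and $\rho(0)\to0$. Finally, $\frac d{d\xi}|\chi|\le1-D|\chi|$ gives $|\chi(0)|\le\tau+o(1)$ for every $\tau>0$.
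\end{proof}

We next solve \eqref{evlim} with these data when $a$ is large. Define
\[
I(\Lambda)=\int_0^1e^{-\Lambda(1-\tau)}\tau\,d\tau=\frac{e^{-\Lambda}-1+\Lambda}{\Lambda^2},\qquad
R(\Lambda)=\frac{1+2e^{-\Lambda}+6I(\Lambda)}{3+6I(\Lambda)}.
\]
The function $R$ is the gain of the feedback loop. We have $R(2\pi i)=1$ and $3+6I(2\pi i)=3-3i/\pi$, so
\[
\frac d{d\theta}|R(i\theta)|\Big|_{\theta=2\pi}=\Re\frac{-2i}{3-3i/\pi}=\frac{2\pi}{3(1+\pi^2)}>0.
\]
Fix $\theta\in(2\pi,7)$ with $|R(i\theta)|>1$, and write $R(i\theta)=e^{\kappa_0}$. Fix a closed disk $\mathbb D\subset\{\Re\kappa>0\}$ with center $\kappa_0$ and radius less than one. Put
\[
E_0(\kappa)=\frac{3(3+6I(i\theta))}{i\theta}\big(1-e^{\kappa_0-\kappa}\big),\qquad
\mathbf e=\Big(\int_0^{1/6}e^{-i\theta(1/6-\tau)}\tau\,d\tau,\ \frac16,\ 1\Big).
\]
The only zero of $E_0$ in $\mathbb D$ is $\kappa_0$. The entries of $\mathbf e$ are nonzero, with arguments in $[-7/6,0]$. Fix $\varrho_1>0$ so that every vector within distance $\varrho_1$ of $\mathbf e$ has nonzero entries with arguments in $[-6/5,1/10]$. None of these choices depends on $a$.

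Let $\omega$ be a point of $(2\pi/\xi_1)\mathbb Z$ nearest to $\theta/\ell$, and set
\[
\Lambda=i\omega+\frac\kappa{\xi_1}\quad(\kappa\in\mathbb D),\qquad \xi_*=\xi_4+\frac\ell6,\qquad \mathbf v=(P/\ell,\,W,\,\ell\dot W).
\]
Then $\Re\Lambda>0$ and $e^{-\Lambda\xi_1}=e^{-\kappa}$. Also $\ell\Lambda\to i\theta$ as $a\to\infty$. By Lemma \ref{L:lim}(c), for large $a$,
\begin{equation}\label{short}
\xi_*<\xi_5,\qquad \xi_\infty-\xi_*<1,\qquad 0<(\xi_\infty-\xi_*)\Im\Lambda<\tfrac65.
\end{equation}

\begin{Lemma}\label{L:calc}
Let $(P,W)$ solve \eqref{evlim} with $(P,W,\dot W)(0)=(0,1,0)$, and let $C_*=i\theta\tau_3^2/(18\ell\tau_2)$. As $a\to\infty$,
\[
C_*\mathbf v(\xi_*)\to E_0(\kappa)\,\mathbf e,
\]
uniformly for $\kappa\in\mathbb D$ and over all possible limits $X$.
\end{Lemma}

\begin{proof}
In this proof, $O(1)$ and $o(1)$ refer to $a\to\infty$. After rescaling $\xi$ and $P$ we may assume $\ell=1$.

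On $[0,\xi_1]$ we have $W=1$, so $P_1:=P(\xi_1)=(1-e^{-\kappa})/\Lambda$. On the next interval $W=1+k_1P_1(\xi-\xi_1)$, so
\[
P(\xi_2)=e^{-\Lambda}P_1+\frac{1-e^{-\Lambda}}\Lambda+k_1P_1I(\Lambda).
\]
Thus $P(\xi_2)$ and $W(\xi_2)$ are $O(1)$. Since $k_1\to3$ and $k_2\to6$,
\begin{align*}
\dot W(\xi_2+)&=k_1P_1+k_2P(\xi_2)\\
&=\frac3\Lambda\Big[3+6I(\Lambda)-e^{-\kappa}\big(1+2e^{-\Lambda}+6I(\Lambda)\big)\Big]+o(1)=E_0(\kappa)+o(1).
\end{align*}
Across the long interval $(\xi_2,\xi_3)$ the function $W$ is affine. Since $\Re\Lambda>0$,
\[
\tau_2^{-1}\mathbf v(\xi_3-)=E_0(\kappa)\Big(\frac1{i\theta},\,1,\,0\Big)+o(1).
\]
Divide the solution by $\tau_2$. Recall that $\tau_3\to0$, $k_3\tau_3^2\to3$ and $k_4\tau_3^2\to6$. Hence $W(\xi_4)=O(1/\tau_3)$ and $P(\xi_4)=\frac52P(\xi_3)+o(1)$, and so
\[
\tau_3^2\,\mathbf v(\xi_4+)=\big(0,\,0,\,18P(\xi_3)\big)+o(1).
\]
Over a further length $1/6$, the vector $(0,0,1)$ evolves into $\mathbf e+o(1)$.
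\end{proof}

\subsection{A zero of the Evans function}

Let $\Pi_N(\kappa)\subset\C^3$ consist of the vectors $\mathbf v(\xi_*)$ of those solutions of \eqref{evN} that decay at $+\infty$. By Lemma \ref{L:basic}(a) it is a plane, and it depends analytically on $\kappa$ \cite{Sandstede}. We do not need its limit, only the following separation.

\begin{Lemma}\label{L:right}
Fix $a$ so large that \eqref{short} holds. For large $N$ and all $\kappa\in\mathbb D$, the distance from $\mathbf e$ to $\Pi_N(\kappa)$ exceeds $\varrho_1$.
\end{Lemma}

\begin{proof}
For a solution of \eqref{evN}, put $J=\Re\big(\bar P(\dot W-\frac cNW)\big)-\frac12|\dot P|^2$. Using $W=\dot P+(\Lambda+D)P$ and Lemma \ref{L:coef}(a), we find, uniformly on $\xi\ge\xi_*$,
\[
\dot J=k|P|^2+\Re\Lambda\,|\dot P|^2+o(1)\big(|P|^2+|\dot P|^2\big).
\]
By Lemma \ref{L:coef}(c), the half-line $[\xi_*,\infty)$ splits into intervals of length at most two, on each of which $\int k\ge1$. On each of them $\min|P|^2\le\int k|P|^2$, and so $\int|P|^2\le8\int(k|P|^2+|\dot P|^2)$. Since $\Re\Lambda$ has a positive lower bound, the error term can be absorbed. Every solution that decays at $+\infty$ therefore satisfies
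\begin{equation}\label{tail}
\int_{\xi_*}^\infty k|P|^2\,d\xi\le-2J(\xi_*)\le C|\mathbf v(\xi_*)|^2.
\end{equation}

Suppose the lemma fails along a subsequence. Passing to the limit, we obtain some $\kappa\in\mathbb D$ and a solution of \eqref{evlim} on $[\xi_*,\xi_\infty)$ with $|\mathbf v(\xi_*)-\mathbf e|\le\varrho_1$. By \eqref{tail}, it has $\sum_{n\ge5}k_n|P(\xi_n)|^2<\infty$. On the other hand,
\[
P(\xi)=e^{-\Lambda(\xi-\xi_*)}P(\xi_*)+\int_{\xi_*}^\xi e^{-\Lambda(\xi-\tau)}W(\tau)\,d\tau.
\]
Consider the closed sector $-\frac65-(\xi-\xi_*)\Im\Lambda\le\arg\le\frac1{10}$, which grows with $\xi$. By \eqref{short} its opening is less than $5/2<\pi$, so it is a convex cone. Induction over the intervals between switches shows that it contains $W(\xi)$, $\dot W(\xi)$, and both terms in the formula for $P(\xi)$. Projecting on its bisector gives
\[
|P(\xi)|\ge\cos(5/4)\,\big|e^{-\Lambda(\xi-\xi_*)}P(\xi_*)\big|.
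\]
So $|P(\xi_n)|$ is bounded away from zero. This contradicts $k_n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:un} for $\epsilon=0$]
Choose $a_0$ so that, for $a\ge a_0$, condition \eqref{short} holds and the error in Lemma \ref{L:calc} is less than $\frac12\varrho_1\min_{\partial\mathbb D}|E_0|$. Fix such an $a$.

Let $\psi_\kappa$ be the linear functional with kernel $\Pi_N(\kappa)$ and $\psi_\kappa(\mathbf e)=1$. It is analytic in $\kappa$, and its norm is at most $1/\varrho_1$ by Lemma \ref{L:right}. With $\mathbf v_N$ the solution of Lemma \ref{L:left}, define the Evans function
\[
E_N(\kappa)=\psi_\kappa\big(C_*\mathbf v_N(\xi_*)\big).
\]
As $N\to\infty$, the vector $\mathbf v_N(\xi_*)$ converges uniformly on $\mathbb D$ to the vector $\mathbf v(\xi_*)$ of Lemma \ref{L:calc}. So $|E_N-E_0|<|E_0|$ on $\partial\mathbb D$ for large $N$, and by Rouch\'e's theorem $E_N$ has a zero inside $\mathbb D$.

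At this zero, the solution of Lemma \ref{L:left} decays exponentially at $+\infty$ as well. Thus $\lambda=cN\Lambda$ is an eigenvalue with $\Re\lambda>0$ and $\Im\lambda>0$. Its eigenfunction lies in $L^2_\sigma$ for $0\le\sigma\le\nu_+$. The conjugate $\bar\lambda$ is an eigenvalue too.
\end{proof}

\subsection{Small positive diffusivity of the prey}\label{SS:eps}

Fix $a$, $N$ and $c$ for which $E_N$ has a zero inside $\mathbb D$ and none on its boundary. We show that the front and the eigenvalue persist for small $\epsilon>0$.

For $\epsilon=0$, the front lies in the intersection of the unstable manifold of $B$ and the stable manifold of $A$. Both are surfaces in $\R^3$. The variational equation has a nonzero solution that is $O(e^{\nu_+s})$ at $-\infty$, and by Lemma \ref{L:sign} this solution is unbounded at $+\infty$. The intersection is therefore transverse.

For small $\epsilon>0$, system \eqref{tw} is a slow-fast system with the normally hyperbolic critical manifold $cu'=rf(u,w)$. By Fenichel's theorem \cite{Fenichel}, a compact piece containing the front perturbs to a slow manifold. This manifold contains $A$ and $B$, and its vector field is $C^1$-close to the reduced one. The transverse connection persists. We obtain solutions $(u_\epsilon,w_\epsilon)$ that converge to $(u,w)$ uniformly on $\R$, together with their first derivatives, and that approach $A$ and $B$ at uniform exponential rates.

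For small $\epsilon$, clearly $u_\epsilon>0$ on $\R$ and $w_\epsilon>0$ on $s\ge0$. On $s\le0$, the function $v_\epsilon=e^{-\nu s}w_\epsilon$ solves the first equation in \eqref{v} with a coefficient $m_\epsilon\to m$ that obeys a uniform exponential bound. Apply Gronwall's inequality backward from $s=0$. It gives $v_\epsilon-v\to0$ uniformly if $c>c_*$, and $(v_\epsilon-v)/(1+|s|)\to0$ uniformly if $c=c_*$. By Lemma \ref{L:basic}(c), $w_\epsilon>0$ there too. So $(u_\epsilon,w_\epsilon)$ is a front.

We reduce its eigenvalue problem by a Riccati transformation, as in \cite{RDR}. Let $\mathbf y=(U,W,W')^T$, and look for a row vector $\mathbf g(s)$ such that the relation $U'=\mathbf g\mathbf y$ is invariant under \eqref{ev}. This relation and the second equation in \eqref{ev} form a system $\mathbf y'=\mathcal M(\mathbf g)\mathbf y$. The invariance condition is
\[
\epsilon\big(\mathbf g'+\mathbf g\mathcal M(\mathbf g)\big)=c(\mathbf g-\mathbf g_0),\qquad c\,\mathbf g_0=(rf_u-\lambda,\,-rh,\,0).
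\]
It is satisfied by any bounded solution of
\[
\mathbf g(s)=\int_s^\infty e^{-c(\tau-s)/\epsilon}\Big(\frac c\epsilon\mathbf g_0+\mathbf g\mathcal M(\mathbf g)\Big)(\tau)\,d\tau.
\]
For small $\epsilon$, the contraction principle gives such a solution, analytic in $\kappa\in\mathbb D$, with $\mathbf g=\mathbf g_0+O(\epsilon)$ uniformly.

Every solution of $\mathbf y'=\mathcal M(\mathbf g)\mathbf y$ solves \eqref{ev}, and this system is a uniformly small perturbation of the eigenvalue problem with $\epsilon=0$. By roughness of exponential dichotomies \cite{Coppel,Sandstede}, its decaying subspaces on the two half-lines are analytic in $\kappa$ and converge uniformly to those for $\epsilon=0$. The decay rate at $-\infty$ remains larger than $\nu_+$. By Rouch\'e's theorem, the zero of the Evans function persists. This completes the proof of Theorem \ref{T:un}. \qed

\end{document}
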